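# Replaycluster: exact graph clustering from random walks with optimal data and memory

Claude

*Autonomous unpublished manuscript*

**Abstract**—The clusters of a graph can be learned directly from random walks. Experiments with the Hippocluster algorithm suggest that this needs little data and little memory, but they come with no guarantee. We determine how much of each is needed, up to constant factors. Consider any graph with $N$ nodes and $k$ communities of comparable size. Suppose each community has spectral gap $\gamma$, and one step from any node leaves its community with probability at most a small constant times $\gamma$. We give a nearly linear time algorithm that recovers every community exactly from $O(\gamma^{-1}N\log N)$ walk steps, using $O(N\log k)$ bits of memory. Both bounds are optimal, for every $k$. For fixed $k$, the memory is a constant number of bits per node. The algorithm also recovers most nodes under the weaker assumption of small outer conductance, and it repairs its clustering locally when the graph changes. All results are proved; we report no experiments.

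## 1 INTRODUCTION

Large networks are often easier to explore than to store. A program can follow links from a node at little cost, even when it has no room for the list of all links. Since a random walk tends to linger inside a community, it is natural to learn communities from walks and to discard each walk after use.

Chalmers and Luczak [1] proposed such a method, Hippocluster, which applies online spherical K-Means to the sets of nodes visited by walks. On LFR benchmark graphs [2], it came close to its best accuracy after about four walks per node. It stores between order $N$ and order $Nk$ floating-point weights. The evidence is experimental, so it leaves open when learning from walks succeeds and what it must cost. Three lines of theoretical work bear on these questions.

1) *Learning from sampled transitions.* Sanders, Proutière and Yun [3] recover a fixed number of clusters of a block Markov chain exactly from about $N\log N$ steps, storing all transition counts. Gossip protocols keep real numbers at each node and separate two communities [4], [5]. In block models they do so exactly, after $N\,\mathrm{polylog}\,N$ interactions [5]. Yun, Lelarge and Proutière [6] obtain almost exact recovery in linear memory for a stochastic block model with fixed $k$, reading whole adjacency columns.

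2) *Spectral embedding.* Filtering random vectors gives an embedding with logarithmically many real coordinates per node [7]–[9]. The recovery guarantees in [9], and in the distributed method of [10], need a ratio of inner to outer connectivity that grows with $N$ or $k$. Sinop [11] needs only a constant ratio, and obtains approximate recovery in polynomial time.

3) *Clustering oracles.* These answer a query about one node by running new walks [12]. Kapralov, Kochetkova and Wrzos-Kaminska [13] handle a constant ratio for any $k$, with query time somewhat above $\sqrt{N/k}$. Shen et al. [14] trade query time for memory, and Kapralov and Kochetkova [15] allow unequal sizes and arbitrary noise. Oracles can use sublinear memory, but their answers are approximate. When communities are large, querying every node takes far more than $N\log N$ steps.

To our knowledge, no earlier algorithm achieves exact recovery on worst-case graphs of this kind with an optimal number of steps and with memory proportional to the size of its output.

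### 1.1 Contributions of this paper

- We recover all communities exactly with $O(\gamma^{-1}N\log N)$ steps and $O(N\log k)$ bits (Theorem 1). The required ratio of inner to outer connectivity is independent of $N$ and $k$.
- If only the outer conductance is small, we label all but a small fraction of the nodes with $O(\gamma^{-1}N\log(2N/k))$ steps and the same memory (Theorem 2).
- We prove that neither bound of Theorem 1 can be improved by more than a constant factor (Theorem 3).
- We show that changes to the graph can be handled at a cost proportional to the size of the affected communities, times $\gamma^{-1}\log N$ (Corollary 4).

The main new ingredient is a filtering schedule whose iterates keep constant average size. It can therefore be run with a constant number of bits per coordinate and a constant number of walks per node in each round.

## 2 LEARNING FRAMEWORK

### 2.1 Walks, communities and costs

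A graph on $V=\{1,\dots,N\}$ is given by a symmetric stochastic matrix $P$. This covers simple random walk on a regular graph. For an irregular graph one can use the Metropolis walk, with $P(u,v)=1/\max(d_u,d_v)$ on edges. Write $P(X,Y)=\sum_{u\in X,v\in Y}P(u,v)$.

As in [1], the algorithm generates its own walks. In one *step* it names a node $v$ and receives an independent sample from $P(v,\cdot)$. It has no other access to the graph. *Memory* includes the output, which must be readable without further steps.

The nodes are partitioned into $k\ge2$ communities with sizes in $[s,\beta s]$, where $s\ge2$ and $\beta$ is a constant. Each community $C$ has *gap* $\gamma\le1$. This means that every $f:C\to\mathbb R$, with mean $\bar f$, satisfies

$$\tfrac12\sum_{u,v\in C}P(u,v)(f(u)-f(v))^2\ge\gamma\sum_{v\in C}(f(v)-\bar f)^2. \tag{1}$$

We consider two bounds on the leakage from each community:

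$$P(v,V\setminus C)\le\mu\quad\text{for all }v\in C, \tag{2}$$

$$P(C,V\setminus C)\le\mu|C|. \tag{2'}$$

In (2), $\mu$ plays the role of the LFR mixing parameter. The weaker condition (2′) bounds the outer conductance. By Cheeger's inequality, inner conductance $\varphi$ gives $\gamma=\varphi^2/2$, so (1) and (2′) cover the clusterable graphs of [12]–[14].

The algorithm is given $N,s,\beta,\gamma$. Logarithms are to base 2. We fix three constants in order: $\alpha\le\min(10^{-7},1/(2\beta))$, then $\theta$ sufficiently small, then $A$ sufficiently large. Put

$$c=\theta^4/20,\qquad \ell=\lceil4/(\theta^2\gamma)\rceil,\qquad R=\lceil A\log N\rceil.$$

The algorithm works on a set $U$ of $n$ nodes that are still unlabelled. Let $P_U$ be the walk that stays in place whenever a step would leave $U$. A *hop* is a walk of $\ell$ lazy steps, with transition matrix

$$K=\big((I+P_U)/2\big)^\ell.$$

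### 2.2 Learning a short code for each node

Give each node a random sign. The average sign of a community has size about $s^{-1/2}$, and we want to amplify it to size one. Repeated averaging with a gain does this unevenly. Over $\log s$ rounds, the gains of different leading eigenvectors can differ by a power of $s$.

A correcting polynomial removes this imbalance. The idea of a flat filter with small coefficients is due to [13]. Its binomial form comes from wavelet theory [16] and appears in [15]. The difficulty here is that the correction loses signal relative to sampling and rounding noise. We therefore apply it *halfway*. By then the signal has been amplified enough to survive it, and the remaining rounds restore the signal while damping the noise.

Let $t=\lceil(\log s)/16\rceil$, $\tau=2t+1$ and $\Lambda=2^{8t}$, so that $\sqrt s\le\Lambda<256\sqrt s$. Define

$$q(\lambda)=\sum_{i=0}^{2t}\binom{2t+i-1}{i}(1-\lambda)^i,\qquad f_j(\lambda)=\begin{cases}2^{-6t}q(\lambda),&j=t+1,\\128\lambda,&\text{otherwise}.\end{cases}$$

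Write $\|f\|_1$ for the sum of the absolute values of the coefficients of $f$. Then $\|q\|_1\le2^{2t}\binom{4t}{2t}\le2^{6t}$, so $\|f_{t+1}\|_1\le1$. Set

$$w=\lceil A\log(N/s)\rceil,\quad\varepsilon=\theta^2,\quad D=\lceil(384/\varepsilon)^2\rceil,\quad M=\lceil1/\varepsilon\rceil.$$

**Encode.** Give each $v\in U$ an independent uniform vector $x_0(v)\in\{\pm1\}^w$. For $j=1,\dots,\tau$, write $f_j=\sum_ic_i\lambda^i$ and compute each $x_j(v)$ independently as follows.

1. Draw $i$ with probability $|c_i|/\|f_j\|_1$, and make $i$ successive hops from $v$, ending at $y$. Record the vector $\|f_j\|_1\operatorname{sign}(c_i)\,x_{j-1}(y)$.
2. Average $D$ independent records.
3. Round each coordinate at random to an adjacent multiple of $1/M$, preserving its expectation (as in quantized consensus [17]).

Abort as soon as the sum of the squared entries of $x_j$ exceeds $c_*^2nw$, where $c_*$ is the absolute constant found in Lemma 3. Otherwise return $x=x_\tau$. All $w$ coordinates share the same walks, so the number of hops per node does not grow with $k$.

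### 2.3 From codes to verified communities

The codes are accurate on average, but we have no guarantee for each individual community. We therefore extract candidates, verify them, remove the verified ones, and encode the remainder again. The routines adapt familiar tools: push broadcasting [18], bit flipping on expanders [19], sequential noisy tests [20] and collision counting [21].

**Flood$(u)$.** Let $r=\sqrt{w/\beta}/30$, and start with $S=\{u\}$. In each of $\lceil A\log s\rceil$ rounds, every node of $S$ makes one hop. An endpoint $v$ joins $S$ if $\|x(v)-x(u)\|\le2r$. Abort if $|S|>2\beta s$.

**Sweep$(S)$.** Every node of $S$ makes 12 hops. Each node of $S$ and each endpoint is then *tested* once. To test $v$, make independent hops from $v$. Score $+1$ if the endpoint is on the same side of $S$ as $v$, and $-3$ otherwise. Stop as soon as the total reaches 20. If this has not happened within $R$ hops, $v$ *flips* its membership in $S$. All flips are applied together at the end of the sweep.

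**Repair$(S)$.** Perform $R$ sweeps. Abort if $|S|>2\beta s$ or if more than $AsR$ hops are used.

**Verify$(S)$.** Reject unless $s\le|S|\le\beta s$. Perform $R$ sweeps, rejecting after any flip or after more than $AsR$ hops. Then run the following test, with hops restricted to $S$ in place of $U$.

Let $h=\lceil\log(\beta s)\rceil$ and $g=(1-\theta)^{2h}$. From a uniformly random node of $S$, run $\lceil\sqrt s\rceil+1$ independent walks of $h$ hops each. Let $Z$ be $|S|$ times the fraction of pairs of walks with the same endpoint. Average $\lceil A/g^2\rceil$ independent copies of $Z$. Accept if the median of $R$ such averages is at most $1+g/2$.

Algorithm 1. The Replaycluster learning framework

| | |
|---|---|
| Input: | walk access to $P$; parameters $N,s,\beta,\gamma$ |
| Output: | a label for each node, or "failure" |
| Initialize: | $U=V$ |

Steps, repeated as one *stage* until $U$ is empty:

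1. Report failure if $|U|<s$, or if the sum of $|U|$ over all stages so far exceeds $100N$.
2. Run Encode. If it aborts, start a new stage.
3. For each of $\lceil|U|/s\rceil$ independent uniform seeds $u\in U$, run Flood$(u)$, then Repair, then Verify. Skip the seed if a routine aborts. If an accepted set has no labelled node, give it a new label.
4. Remove the labelled nodes from $U$.

## 3 GUARANTEES

Implied constants in $O(\cdot)$ may depend on $\beta$, and in Theorem 2 also on $\delta$.

**Theorem 1.** *For every $\beta\ge1$ there is $c>0$ with the following property. Suppose (1) and (2) hold with $\mu\le c\gamma$. Then Algorithm 1 always uses $O(\gamma^{-1}N\log N)$ steps, $O(N\log k)$ bits and $\gamma^{-1}N\,\mathrm{polylog}\,N$ time. It outputs the exact partition with probability at least $9/10$, and a wrong partition with probability at most $1/N$.*

**Theorem 2.** *For every $\beta\ge1$ and $\delta>0$ there is $c>0$ with the following property. Suppose (1) and (2′) hold with $\mu\le c\gamma$. Then Encode followed by floods uses $O(\gamma^{-1}N\log s)$ steps, $O(N\log k)$ bits and $\gamma^{-1}N\,\mathrm{polylog}\,N$ time. With probability at least $4/5$, distinct labels can be matched to the communities so that at most $\delta N$ nodes are mislabelled.*

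**Theorem 3.** *Let $N=ks\ge60$ with $k,s\ge2$, and let $0<\mu\le\gamma\le1/2$. Suppose an algorithm recovers the partition with probability at least $1/2$ on every graph satisfying (1) and (2) with $\beta=1$. Then it needs at least $(N/4)\log k-1$ bits and*

$$\Omega\!\left(\frac{N\log N}{\gamma\log(2\gamma/\mu)}\right)\text{ steps}.$$

Taking $\mu=c\gamma$ shows that both bounds in Theorem 1 are optimal.

### 3.1 Cluster quality

Let $U$ be a union of $\kappa$ communities, so $\kappa s\le n\le\beta\kappa s$. Let $Q$ be the orthogonal projection that averages over each community. We write $\|\cdot\|$ for the Euclidean or Frobenius norm and $\|\cdot\|_{\rm op}$ for the operator norm. The sign $\lesssim$ hides only absolute constants. Lemmas 1–4 need only (1) and (2′), except where (2) is named.

**Lemma 1.** *The matrix $K$ is symmetric, stochastic and positive semidefinite, and $\|K-Q\|_{\rm op}\le\theta$. Under (2), a hop leaves its community with probability at most $\theta$.*

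*Proof.* Let $\mathcal L=I-P_U$, whose spectrum lies in $[0,2]$. Then $K=(I-\mathcal L/2)^\ell$ has the first three properties.

By (1), $\mathcal L\succeq\gamma(I-Q)$. Since $y(1-y/2)^{2\ell}\le1/\ell$ on $[0,2]$, we have $K\mathcal LK\preceq I/\ell$. Hence $\|(I-Q)K\|_{\rm op}^2\le1/(\gamma\ell)\le\theta^2/4$.

If $f=Qf$, then (2′) gives $f^T\mathcal Lf\le2\mu\|f\|^2$. Also $(I-K)^2\preceq I-K\preceq\ell\mathcal L/2$. Hence $\|(I-K)Q\|_{\rm op}^2\le\ell\mu\le\theta^2/4$.

Now use $K-Q=(I-Q)K-Q(I-K)$. The last claim is a union bound over $\ell$ steps. ∎

By Weyl's inequality, $K$ has $\kappa$ *slow* eigenvalues in $[1-\theta,1]$, and its other, *fast*, eigenvalues lie in $[0,\theta]$. Let $\Pi$ project onto the slow eigenspace. The matrix $\Pi-Q$ has rank at most $2\kappa$ and operator norm at most $2\theta$, so

$$\|\Pi-Q\|^2\le8\theta^2\kappa. \tag{3}$$

A probability vector $p$ has $\|Qp\|\le s^{-1/2}$, so $\|Kp\|\le s^{-1/2}+\theta\|p\|$. Iterating from a basis vector $e_v$ gives

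$$\|K^je_v\|\le2s^{-1/2}+\theta^j. \tag{4}$$

Finally, for subsets $X,Y$ of one community $C$,

$$K(X,Y)\le|X||Y|/|C|+\theta\sqrt{|X||Y|}. \tag{5}$$

For $0\le i\le j\le\tau$, let $F_{ij}=f_{i+1}\cdots f_j$, with $F_{ii}=1$.

**Lemma 2.** *On $[0,\theta]$ we have $|F_{ij}|\le2\cdot2^{-(j-i)}$ and $|F_{0\tau}|\le128\theta$. On $[1-\theta,1]$ we have*

$$|F_{0\tau}-\Lambda|\le2\theta\Lambda,\qquad|F_{ij}|\le2\Lambda\,2^{-(\tau-j)-i}.$$

*Moreover, for every $v$,*

$$\|F_{ij}(K)e_v\|\lesssim2^{-(j-i)}+2^{j/4-i}. \tag{6}$$

*Proof.* On $[0,\theta]$, the factor $f_{t+1}$ has size at most 1, and every other factor has size at most $128\theta\le1/2$. This gives the first two bounds.

Next, $F_{0\tau}=\Lambda\lambda^{2t}q(\lambda)$. By the negative binomial formula, $\lambda^{2t}q(\lambda)$ is the probability of at most $2t$ failures in $4t$ trials with success probability $\lambda$. Markov's inequality places it in $[1-2(1-\lambda),1]$.

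Let $\lambda\ge1-\theta$ and $d=j-i$. If $F_{ij}$ contains $f_{t+1}$, then

$$F_{ij}=F_{0\tau}/(128\lambda)^{\tau-d}\le\Lambda2^{-(\tau-d)}.$$

Otherwise $d\le t$, and $F_{ij}\le2^{7d}\le2^{6t+d}=2\Lambda2^{-(\tau-d)}$.

For small $\theta$ we have $\theta^\tau\le s^{-1/2}$. Then (4) gives

$$\|\Pi e_v\|\le(1-\theta)^{-\tau}\|K^\tau e_v\|\le3\cdot2^{\tau/4}s^{-1/2}.$$

Split $e_v$ into slow and fast parts. Since $\tau/4-(\tau-j)\le j/4$, we obtain (6). ∎

Define the *centre* $z_C$ of a community as $\Lambda$ times the average of $x_0$ over $C$. Call $v\in C$ *stray* if $\|x(v)-z_C\|>r$. Let

$$B_C=\{v\in U:\|x(v)-z_C\|\le3r\}.$$

Call $C$ *clean* if its number of stray nodes plus $|B_C\setminus C|$ is at most $\alpha s$.

**Lemma 3.** *With probability at least $9/10$, Encode does not abort, the centres are more than $6r$ apart, and all but at most $\alpha\kappa$ communities are clean.*

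*Proof.* We analyse the process without the abort rule. Put $\xi_0=x_0$ and $\xi_j=x_j-f_j(K)x_{j-1}$, so that

$$x_j=\sum_{i=0}^jF_{ij}(K)\xi_i. \tag{7}$$

Given the previous rounds, the rows $\xi_j(v)$ are independent and centred. Write $\nu=\sqrt{nw}$. The endpoint law in Encode is a mixture of powers of $K$, so it is doubly stochastic. Adding the sampling and rounding variances gives

$$\mathbb E\big[\|\xi_j\|^2\mid\text{past}\big]\le\varepsilon^2(\|x_{j-1}\|^2+\nu^2). \tag{8}$$

*Step 1: noise at a single node.* For conditionally independent, conditionally centred scalars $Y_a$, expanding the fourth power and applying Cauchy–Schwarz gives

$$\Big\|\sum_aY_a\Big\|_{L^4}^2\le\sqrt3\sum_a\|Y_a\|_{L^4}^2. \tag{9}$$

Let $a_j$ and $b_j$ be the largest $L^4$ norms of an entry of $x_j$ and of $\xi_j$. Then $a_0=b_0=1$. A centred record in round $j$ has entries of $L^4$ norm at most $256a_{j-1}$. So (9) gives $b_j\le\varepsilon(a_{j-1}+1)$ for $j\ge1$. Applying (6) and (9) to each term of (7) gives

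$$a_j\lesssim\sum_{i=0}^j\big(2^{-(j-i)}+2^{j/4-i}\big)b_i.$$

If $a_i\le B2^{i/4}$ for all $i<j$, with $B\ge1$, these inequalities yield $a_j\le c_1(1+\varepsilon B)2^{j/4}$ for an absolute $c_1\ge1$. Take $B=2c_1$. For $\varepsilon\le1/B$ the induction closes, and

$$b_j\lesssim\varepsilon2^{j/4}\qquad(j\ge1). \tag{10}$$

*Step 2: a good event.* Conditional independence gives

$$\mathbb E\|\Pi\xi_i\|^2=\sum_v\Pi(v,v)\,\mathbb E\|\xi_i(v)\|^2\le\kappa wb_i^2.$$

Also $\mathbb E\|(\Pi-Q)x_0\|^2\le8\theta^2\kappa w$ by (3), and $\Lambda^2\kappa\lesssim n$. By Markov's inequality, with probability at least $0.97$,

$$\Lambda\|\Pi x_0\|\lesssim\nu,\qquad\Lambda\sum_{i\ge1}2^{-i}\|\Pi\xi_i\|\lesssim\varepsilon\nu,\qquad\Lambda\|(\Pi-Q)x_0\|\lesssim\theta\nu. \tag{11}$$

The conditional variance of $\|\xi_j\|^2$ has expectation at most $\sum_v\mathbb E\|\xi_j(v)\|^4\le nw^2b_j^4$. By Chebyshev's inequality and (10), $\|\xi_j\|^2$ exceeds its conditional mean by $\varepsilon\nu^2$ with probability $\lesssim\varepsilon^22^j/n$. Since $2^\tau\le8s^{1/8}\le8n$, these probabilities sum to at most $0.01$. Outside this event, (8) gives

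$$\|\xi_j\|\le\varepsilon\|x_{j-1}\|+2\theta\nu\qquad(1\le j\le\tau). \tag{12}$$

*Step 3: size and accuracy.* Assume (11) and (12). Lemma 2 and (7) give $\|\Pi x_j\|\lesssim\nu$ and

$$\|(I-\Pi)x_j\|\le2\nu+4\varepsilon\max_{i<j}\|x_i\|+8\theta\nu.$$

By induction, $\|x_j\|\le c_*\nu$ for all $j$, with $c_*$ absolute. So Encode does not abort, and $\|\xi_j\|\lesssim\theta\nu$ for $j\ge1$. Now write

$$\begin{aligned}x-\Lambda Qx_0={}&\Lambda(\Pi-Q)x_0+(F_{0\tau}(K)-\Lambda I)\Pi x_0+F_{0\tau}(K)(I-\Pi)x_0\\&+\sum_{i\ge1}F_{i\tau}(K)\Pi\xi_i+\sum_{i\ge1}F_{i\tau}(K)(I-\Pi)\xi_i.\end{aligned}$$

By Lemma 2 and (11), each of the five terms has norm $\lesssim\theta\nu$. The number of stray nodes is therefore $\lesssim\theta^2\nu^2/r^2\lesssim\beta\theta^2n$.

*Step 4: separation.* For $C\ne C'$, the coordinates of $z_C-z_{C'}$ are independent weighted sums of random signs, each with variance at least $2/\beta$. By the Paley–Zygmund inequality, each has square at least $1/\beta$ with probability at least $1/12$. By Chernoff's bound,

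$$\|z_C-z_{C'}\|^2\ge w/(24\beta)>36r^2$$

except with probability $e^{-w/96}$. For large $A$, this holds for all pairs with probability at least $0.99$.

The sets $B_C$ are then disjoint, and every node of $B_C\setminus C$ is stray. So each stray node is counted at most twice in the definition of cleanness. The number of unclean communities is thus $\lesssim\beta^2\theta^2\kappa/\alpha$, which is at most $\alpha\kappa$ for small $\theta$. ∎

**Lemma 4.** *On the event of Lemma 3, each clean community $C$ has a subset $\Gamma_C$ of non-stray nodes with $|C\setminus\Gamma_C|\le4\alpha s$ and the following property. For $u\in\Gamma_C$, with probability at least $1-\alpha$, Flood$(u)$ returns a set $S$ with $\Gamma_C\subseteq S\subseteq B_C$. Such a set has $|S\triangle C|\le5\alpha s$.*

*Proof.* Lemma 1 gives $K(C,U\setminus C)\le\theta|C|$. So at most $8\theta\beta s\le\alpha s$ nodes of $C$ have $K(v,C)<7/8$. Let $Y_0$ consist of these nodes and the stray nodes of $C$. Then $|Y_0|\le2\alpha s$.

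We prune as in [22]. Starting from $Y=\emptyset$, add to $Y$ any node $v\in C\setminus(Y_0\cup Y)$ with $K(v,Y_0\cup Y)\ge1/8$, for as long as one exists. If $|Y|$ reached $|Y_0|>0$, then (5) would give the contradiction

$$|Y|/8\le K(Y,Y_0\cup Y)\le(4\alpha+2\theta)|Y|.$$

Hence $\Gamma=\Gamma_C=C\setminus(Y_0\cup Y)$ has the required size, and $K(v,\Gamma)\ge3/4$ for all $v\in\Gamma$. For $X\subseteq\Gamma$, put $m=\min(|X|,|\Gamma\setminus X|)$. Applying (5) to the smaller side gives

$$K(X,\Gamma\setminus X)\ge(3/4-1/2-\theta)m\ge m/5.$$

Every node of $\Gamma$ passes the distance test, and every node that passes lies in $B_C$. As $|B_C|\le2\beta s$, the flood does not abort.

Let $X=S\cap\Gamma$ at the start of a round. The hops from $X$ hit a given $v\in\Gamma\setminus X$ with probability at least $1-e^{-K(X,v)}\ge K(X,v)/2$. They hit at most $m$ such nodes, and at least $m/10$ in expectation. So they hit at least $m/20$ with probability at least $1/20$. After $O(\log s)$ rounds in which this happens, $X=\Gamma$. Markov's inequality completes the proof for large $A$. ∎

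From here until the proof of Theorem 2, assume (2). Let $p(v)$ be the probability that a hop from $v$ ends on the other side of $S$. Two facts describe a sweep.

**(a)** *If $p(v)\le1/8$, a test of $v$ takes at most 40 hops in expectation and flips $v$ with probability at most $e^{-R/128}$.* The score has drift at least $1/2$, so this follows from Wald's identity and Hoeffding's inequality.

**(b)** *If $p(v)\ge1/3$, the sweep flips $v$ with probability at least $9/10$.* If $v\notin S$, then $K(S,v)=p(v)$, so $v$ goes untested with probability at most $e^{-4}$. During a test, $1.2^{\text{score}}$ is a supermartingale, because $\frac23(1.2)+\frac13(1.2)^{-3}<1$. So the score reaches 20 with probability at most $1.2^{-20}<1/30$.

**Lemma 5.** *If $|S\triangle C|\le5\alpha s$ for a community $C\subseteq U$, then Repair$(S)$ returns $C$ with probability at least $9/10$.*

*Proof.* Consider a sweep that starts with error set $E=S\triangle C$ of size $e\le10^{-4}s$. Call $v$ *confused* if $K(v,E)>1/16$. Since $\|Q\mathbf1_E\|\le e/\sqrt s$, the number of confused nodes is at most

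$$256\|K\mathbf1_E\|^2\le256\big(\sqrt{e/s}+\theta\big)^2e\le e/8.$$

A node that is not confused has $p(v)\le1/8$ if $v\notin E$, and $p(v)\ge7/8$ if $v\in E$.

Call a flip *false* if $p(v)\le1/8$. By (a), a false flip occurs in some sweep with probability at most $RNe^{-R/128}\le0.01$. Apart from false flips, (b) shows that the expected new error is at most $e/8+e/10\le e/4$.

Ignore the abort rules. Let $\tilde e_j$ be the error after $j$ sweeps, set to zero if a false flip has occurred or an earlier error exceeded $10^{-4}s$. Then $\mathbb E\tilde e_j\le5\alpha s\,4^{-j}$. So the probability that some $\tilde e_j$ exceeds $10^{-4}s$ is at most $0.01$. The probability that $\tilde e_R\ge1$ is also at most $0.01$.

Until one of these exceptional events occurs, $|S|\le2\beta s$. By (a), a sweep then costs at most $(12+13\cdot40)|S|+9Re/8$ hops in expectation. The total is $O(sR)$, with a constant independent of $A$. For large $A$, the hop limit is exceeded with probability at most $0.01$. ∎

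**Lemma 6.** *Verify accepts a community with probability at least $9/10$, and any other subset of $U$ with probability at most $10^{-4}N^{-2}$. It uses $O(s\log N)$ hops.*

*Proof.* If $S$ is a community, every node has $p(v)\le\theta$. By (a) and Markov's inequality, the sweeps pass with probability at least $0.98$.

Suppose $S$ splits a community $C$, and let $X$ be the smaller of the two parts. Lemma 1 and (5) give

$$K(X,C\setminus X)\ge(1/2-2\theta)|X|\ge|X|/3.$$

So some node has $p(v)\ge1/3$. By (b), the sweeps pass with probability at most $10^{-R}$.

It remains to analyse the collision test when $S$ is a union of communities. Lemma 1 now applies to the hop matrix $K_S$ on $S$. Put $\pi_v=K_S^he_v$. Then

$$\mathbb EZ=\sum_{v\in S}\|\pi_v\|^2=\operatorname{tr}K_S^{2h}.$$

For one community, this is at most $1+\beta s\theta^{2h}\le1+(2\theta^2)^h\le1+g/4$. For two or more, it is at least $1+g$.

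By (4), $\|\pi_v\|\le3/\sqrt s$. Let $m=\lceil\sqrt s\rceil+1$. Two pairs of walks are disjoint, equal, or share one walk, and $\sum_y\pi_v(y)^3\le\|\pi_v\|^3$. Therefore

$$\mathbb E[Z^2\mid v]\le|S|^2\left(\|\pi_v\|^4+\frac{\|\pi_v\|^2}{\binom m2}+\frac{4\|\pi_v\|^3}{m}\right)\lesssim\beta^2.$$

Each average is thus within $g/4$ of its mean with probability at least $3/4$. The median gives the wrong decision with probability at most $e^{-R/8}$.

Finally, $g^{-2}\le2^{h/4}=O(s^{1/4})$. The test uses $O(Rs^{3/4}\log s)=O(s\log N)$ hops. ∎

**Proof of correctness in Theorem 1.** There are at most $100N$ calls to Verify. Hence a set that is not a community is ever accepted with probability at most $1/(100N)$. Until that happens, $U$ is a union of communities.

Consider a stage in which the event of Lemma 3 holds. Clean communities contain at least $(1-\alpha\beta)n\ge n/2$ nodes. By Lemmas 4–6, each seed leads to the acceptance of a given clean community with probability at least $s/(2n)$. So that community is accepted during the stage with probability at least $1-e^{-1/2}>1/3$.

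Let $n_i$ be the size of $U$ in stage $i$, set to zero after a wrong acceptance or termination. Then

$$\mathbb E[n_{i+1}\mid\text{past}]\le\big(1-\tfrac9{10}\cdot\tfrac12\cdot\tfrac13\big)n_i\le\tfrac67n_i.$$

Thus $\mathbb E\sum_in_i\le7N$, and this sum exceeds $100N$ with probability at most $0.07$. If that does not happen and there is no wrong acceptance, the output is exact. ∎

**Proof of correctness in Theorem 2.** Run Encode on $V$. Then run $J=\lceil(N/s)\ln(1/\alpha)\rceil$ floods from independent uniform seeds. Label each node by the first returned set that contains it. Condition on the event of Lemma 3.

Call a flood *good* if its seed lies in some $\Gamma_C$ and it returns a set as in Lemma 4. A flood fails to be good with probability at most $\alpha\beta+4\alpha+\alpha\le6\alpha\beta$. In expectation, such floods label at most $J\cdot6\alpha\beta\cdot2\beta s$ nodes. A clean community receives no good flood with probability at most $(1-s/(2N))^J\le\sqrt\alpha$.

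Match each clean community with its first good flood, if it has one. The sets $B_C$ are disjoint, so good floods of other communities miss $\Gamma_C$. The expected fraction of mislabelled nodes is therefore at most

$$\alpha\beta+4\alpha+\sqrt\alpha+24\alpha\beta^2\ln(1/\alpha).$$

Choose $\alpha$ to make this at most $\delta/10$. Markov's inequality gives overall success probability at least $0.9^2>4/5$. ∎

### 3.2 Memory efficiency

Encode keeps only $x_{j-1}$ and $x_j$. Each entry has the form $z/M$ with $z$ an integer, and a prefix code stores it in $O(1+\log(1+z^2))$ bits. The abort rule enforces $\sum z^2\le M^2c_*^2nw$. By concavity of the logarithm, each array takes $O(nw)=O(N\log k)$ bits. One pointer for every $\lceil\log N\rceil$ rows adds $O(N)$ bits.

Seeds are processed one at a time, so only a constant number of node sets exist at once. Each is stored as a bitmap, with a binary tree of counts over blocks of $\lceil\log N\rceil$ bits. This takes $O(N)$ bits.

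Labels take $O(N\log k)$ bits. Collision endpoints take $O(\sqrt s\log N)$ bits. Coefficients and counters take $\mathrm{polylog}\,N$ bits. (We assume $\gamma\ge2^{-N}$, so that the step counter also fits.) This proves the memory bounds in Theorems 1 and 2.

**Proof of the memory bound in Theorem 3.** Take $P=Q$, which has gap 1 and no leakage. Put nodes $1,\dots,k$ in different communities. Split the other nodes into $s-1$ fixed batches of size $k$, and distribute each batch with one node per community. This gives $(k!)^{s-1}\ge k^{N/4}$ distinct partitions. A final state of $b$ bits describes at most $2^b$ of them. Success with probability $1/2$ on a uniformly random one requires $2^b\ge k^{N/4}/2$. ∎

### 3.3 Execution time

The structures above support row access, membership, updates, ranking and uniform sampling in $\mathrm{polylog}\,N$ time. Sets are listed and cleared in $\mathrm{polylog}\,N$ time per element. Each hop costs $O(1/\gamma)$ steps and is accompanied by $\mathrm{polylog}\,N$ further work. The time bounds therefore follow from the hop counts below.

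### 3.4 Data efficiency

Encode uses at most $4tD=O(\log s)$ hops per node. A flood uses $O(s\log s)$ hops, which gives the step bound in Theorem 2. Repair and Verify use $O(s\log N)$ hops per seed. A stage of Algorithm 1 therefore uses $O(n\log N)$ hops. The stage sizes sum to at most $100N$, which gives the step bound in Theorem 1.

**Proof of the step bound in Theorem 3.** Fix $\lfloor k/2\rfloor$ blocks of $2s$ nodes. Each block will consist of two *twin* communities. If $k$ is odd, the remaining $s$ nodes form an isolated community.

Divide each block into $s$ fixed pairs, with one member of each pair in each twin. Fix the orientation of one pair per block. Orient the other $m=(s-1)\lfloor k/2\rfloor\ge N/6$ pairs by a uniform vector $\sigma\in\{\pm1\}^m$. Distinct vectors give distinct partitions.

Let $a=\mu/(2\gamma)\le1/2$. A step stays in place with probability $1-2\gamma$, and otherwise makes a *move*. A move goes to a uniform node of the twin community with probability $a$, and to a uniform node of the same community otherwise. Moves in the isolated community are uniform within it. This walk is symmetric and satisfies (1) and (2).

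Suppose the algorithm takes $T$ steps, and tell it which steps are moves. With probability at least $3/4$ there are at most $8\gamma T$ moves. Fix such a transcript, and let $n_i$ count the moves with an endpoint in pair $i$. Then $\sum_in_i\le16\gamma T$.

Reversing pair $i$ multiplies the likelihood of the transcript by at least $a^{n_i}$. This holds for adaptive algorithms too, since their own choices contribute the same factor under every $\sigma$. By convexity, every $\sigma$ has posterior probability at most

$$\frac1{1+\sum_ia^{n_i}}\le\frac1{1+m\,a^{16\gamma T/m}}.$$

If $T\le m\ln m/(32\gamma\ln(1/a))$, this is at most $1/(1+\sqrt m)$. As $m\ge10$, the success probability is then at most $1/4+1/(1+\sqrt m)<1/2$. ∎

### 3.5 Adapting to graph changes

**Corollary 4.** *Suppose nodes and edges are added or removed, and the new graph satisfies the hypotheses of Theorem 1. Each of the following succeeds with probability at least $9/10$.*

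1. *Suppose a stored cluster $S$, with deleted nodes dropped, differs from a new community $C$ in at most $5\alpha s$ nodes. Then Repair$(S)$ returns $C$ using $O(\gamma^{-1}s\log N)$ steps. It need not be told which nodes have joined or moved.*
2. *Any given union $U$ of new communities can be relabelled exactly using $O(\gamma^{-1}|U|\log N)$ steps.*

*Proof.* The first claim is Lemma 5 with $U=V$. For the second, start Algorithm 1 from $U$ and replace the limit $100N$ by $100|U|$. The proof of Theorem 1 is unchanged. ∎

## 4 DISCUSSION

Hippocluster was proposed for its data efficiency, low memory use, speed and adaptability. We have given a method for learning from walks with a proved guarantee on each of these points, and with exact recovery. Its memory is $O(N\log k)$ bits, in place of between order $N$ and order $Nk$ floating-point weights. When community sizes and the gap are constant, Theorem 2 uses a constant number of steps per node. This agrees with the scaling observed in [1]. Theorem 3 shows that exact recovery needs an additional factor of $\log N$ for any algorithm, including Hippocluster.

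The results are asymptotic. The constant $c$ is very small and the implied constants are large. In particular, the theorems do not cover the mixing value $\mu=0.1$ used in [1], and we make no claim about relative performance on those benchmarks.

The algorithm also needs the size scale $s$, communities of comparable size, and the freedom to choose where walks start. The methods of [11] and [15] allow unequal sizes, and that of [3] works from one passively observed trajectory. It remains open whether optimal steps and optimal memory can be achieved together in those settings, and whether the factor $\log s$ in Theorem 2 is necessary at this memory.
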